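# The Order of the Nakayama Automorphism up to Twist

Claude

*Autonomous unpublished manuscript*

## Abstract

The Nakayama automorphism of a Koszul Artin–Schelter regular algebra can be given finite order by a Zhang twist. Ingalls has asked how large the least such order can be for a domain of global dimension $d$, and whether $8$ is the largest value in dimension four.

In the first part of this paper we show that the largest value is $2^{d+O(\log d)}$. The minimal order never exceeds $d\,2^{d-1}$. Conversely, every $N\le 2^{d-2}$ whose prime factors divide $d$ is the minimal order of some noetherian regular domain of dimension $d$. The examples are Ore extensions of graded Clifford algebras.

The second part treats dimension four. We prove that the minimal order of every regular domain of dimension four on four generators divides $8$, which answers the second question affirmatively. The proof uses neither a classification nor computer calculation.

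## 1. Introduction

We explain the problem in Section 1.1 and describe our results in Sections 1.2 and 1.3. The rest of the introduction covers methods, earlier work, open questions and notation.

### 1.1. Motivation

Artin–Schelter regular algebras [AS87] are noncommutative analogues of polynomial rings. A Koszul regular algebra $A$ of dimension $d$, generated by a vector space $V$, is determined by a single tensor $\omega\in V^{\otimes d}$. This tensor is cyclically symmetric up to a linear map $\eta\in GL(V)$. Following [Ing26], we call $\eta$ the *Nakayama automorphism*. It differs from the homological Nakayama automorphism by the sign $(-1)^{d+1}$.

Classifications of regular algebras, from [AS87] to [Ing26], are organized by the eigenvalues of $\eta$. A Zhang twist changes $\eta$ but preserves the category of graded modules, so one would like to know how far twisting can simplify $\eta$. Let $o(A)$ be the least order of the Nakayama automorphism among the Zhang twists of $A$. Ingalls proved that $o(A)$ is finite. In [Ing26, §14, Problem 7] he asks for its largest value among regular domains of dimension $d$, and in particular whether that value is $8$ when $d=4$.

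### 1.2. Growth of the minimal order

Let $M(d)$ be the largest value of $o(A)$ among regular domains of dimension $d$ with $d$ generators. We prove an upper bound in Theorem 3.2.2 and construct examples in Theorem 4.2.2. Together they give

$$
\frac{2^{d-2}}{p}<M(d)\le d\,2^{d-1},
$$

where $p$ is the least prime factor of $d$. For even $d$ we have $M(d)\ge 2^{d-2}$. This is Corollary 4.2.3.

### 1.3. Dimension four

For $d=4$ the general bound still permits the orders $16$ and $32$. In Section 5 we exclude both; the main result is Theorem 5.5.2. Ingalls' computer-assisted classification provides algebras of minimal order $8$ [Ing26, Theorem G(c)], so this bound is sharp.

### 1.4. Technical tools

We work mostly with the quadratic dual of $A$, which is a Frobenius algebra. Both $\omega$ and $\eta$ can be read off from its Frobenius form, and a central generator of $A$ acts on it as an annihilation operator.

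The other tool is a lattice. The diagonal automorphisms of $A$ are determined by the quadratic relations, so they are cut out by equations $t_it_j=t_kt_l$. The exponent vectors of these equations are short, however large $d$ is.

### 1.5. Previous work

The description of regular algebras by superpotentials comes from [DV07, BSW10]. The effect of twisting on $\eta$ was computed in [RRZ14, MS16].

The closest work is [Ing26]. Theorem G(a) there shows that an algebra with $n$ generators has a twist in which $\eta$ has order $\prod_{p\mid d}p^{k_p}$, with

$$p^{k_p}\le (d^2-2d+2)^{n/2}.$$

For $n=d$ this bound is superexponential, and Problem 6 of that paper asks for a better one. Our Proposition 3.2.1 follows Ingalls' method of twisting by a unipotent element and by a torus. The improvement comes from using the relations in place of the words of $\omega$.

In dimension four, [Ing26, Theorem G(c)] gives the bound $32$. It gives the bound $8$ for general members of the families on those strata where the computer classification was completed. Five values of $\eta$ are left undecided there.

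The determinant estimate in Lemma 3.1.2 is a special case of an inequality of Schinzel [Sch78]. Estimates of this kind, and doubling sequences like the one in Section 4.1, are familiar from the rectification problem in additive combinatorics [Lev08].

### 1.6. Questions and future work

Our bounds differ by a factor polynomial in $d$, and we do not determine $M(d)$ exactly for $d\ge5$. The factor $d$ in the upper bound allows for the possibility that a power of $\eta$ is a nontrivial scalar.

**1.6.1 Question.** Is $M(d)/2^d$ bounded?

### 1.7. Standard notation

- The ground field $\Bbbk$ is algebraically closed of characteristic zero, and $d\ge2$.
- The transpose of $g\in GL(V)$ is $g^{\mathrm{tr}}$, and its Jordan decomposition is $g=g_sg_u$.
- The *projective order* of $g$ is its order in $PGL(V)$.
- Given a basis $x_1,\dots,x_n$ of $V$, a *word* is a tensor product of basis vectors. We often write it as a string of indices. Its *content* is the vector in $\mathbb Z^n$ that counts its letters.
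- The coefficient of a word $w$ in $\omega$ is $\omega[w]$.
- The standard basis of $\mathbb Z^n$ is $e_1,\dots,e_n$.

## 2. Regular algebras and their Frobenius duals

Sections 2.1 and 2.2 recall standard material and fix conventions. In Section 2.3 we evaluate $\eta$ on a normal element of degree one.

### 2.1. The superpotential

**2.1.1 Definition.** A *regular algebra of dimension $d$* is a Koszul algebra $A=T(V)/\langle R\rangle$ of polynomial growth and global dimension $d$ that satisfies the Artin–Schelter Gorenstein condition. We put $n=\dim V$.

Let $E=T(V^*)/\langle R^\perp\rangle$ be the quadratic dual of $A$. By [Smi96], $E$ is a graded Frobenius algebra with top degree $d$. That is, there is an isomorphism $\psi:E_d\to\Bbbk$ for which each pairing $E_k\times E_{d-k}\to\Bbbk$, $(a,b)\mapsto\psi(ab)$, is perfect.

**2.1.2 Definition.** The *superpotential* $\omega\in V^{\otimes d}$ and the *Nakayama automorphism* $\eta=\eta(A)\in GL(V)$ are defined by

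$$
\omega(\xi_1,\dots,\xi_d)=\psi(\xi_1\cdots\xi_d),\qquad
\psi(\xi a)=\psi\big(a\,\eta^{\mathrm{tr}}(\xi)\big)
$$

for $\xi,\xi_i\in V^*$ and $a\in E_{d-1}$.

Perfectness of the pairings has two consequences. Every basis vector of $V$ occurs in some word of $\omega$. Also, $R=E_2^*$ is spanned by the contractions of $\omega$ in its first $d-2$ factors, and likewise by those in its last $d-2$ factors.

If the dual basis vector of $x_c$ is an eigenvector of $\eta^{\mathrm{tr}}$ with eigenvalue $\eta_c$, then every word $w$ of length $d-1$ satisfies the *rotation rule*

$$
\omega[cw]=\eta_c\,\omega[wc]. \tag{2.1.3}
$$

**2.1.4 Lemma.** *We have $n\le d$. If $n=d$, then $E$ has Hilbert series $(1+t)^d$.*

*Proof.* Koszulity gives $h_A(t)h_E(-t)=1$. By polynomial growth, $h_E$ has no root in the open unit disc. It is palindromic, so all of its $d$ roots lie on the unit circle. Their sum is $-n$, and both claims follow. $\square$

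### 2.2. Automorphisms and twists

Let $G\subseteq GL(V)$ be the group of graded automorphisms of $A$. Since $R$ and $\Bbbk\omega$ determine each other, $G$ is the stabilizer of either one. The *homological determinant* is the character of $G$ given by $g^{\otimes d}\omega=\operatorname{hdet}(g)\,\omega$.

**2.2.1 Lemma.** *The map $\eta$ is a central element of $G$, and $\operatorname{hdet}(\eta)=1$.*

*Proof.* Applying the defining identity of $\eta$ a total of $d$ times gives $\eta^{\otimes d}\omega=\omega$. For $g\in G$, the conjugate $g\eta g^{-1}$ satisfies the same defining identity, so it equals $\eta$. $\square$

For $\sigma\in G$, the *Zhang twist* $A^\sigma$ is $A$ with the product $a*b=a\,\sigma^{\deg a}(b)$. It is again regular of dimension $d$ [Zha96]. By [MS16, Theorem 5.5],

$$
\eta(A^\sigma)=\operatorname{hdet}(\sigma)^{-1}\sigma^d\,\eta(A). \tag{2.2.2}
$$

**2.2.3 Definition.** The *minimal order* $o(A)$ is the least order of $\eta(A^\sigma)$ as $\sigma$ runs over $G$.

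### 2.3. Annihilation operators and normal elements

The next lemma should be compared with the formulas for normal elements in [RRZ14]. We give a direct proof, which needs no noetherian hypothesis.

**2.3.1 Lemma.** *Let $A$ be a regular domain and let $0\ne z\in V$ be normal. Define $\sigma\in G$ by $za=\sigma(a)z$. Then*

$$\eta(z)=(-1)^{d-1}\operatorname{hdet}(\sigma)^{-1}z.$$

*Proof.* We have $\sigma(z)=z$, and $z$ is central in $A^{\sigma^{-1}}$. By (2.2.2), it therefore suffices to treat a central $z$.

In that case $z\otimes v-v\otimes z\in R$ for all $v\in V$. This says exactly that $\xi\mapsto\xi(z)$ extends to an odd derivation $\iota$ of $E$ of degree $-1$. Choose $b\in E_d$ with $\psi(b)=1$, and put $a=\iota(b)$. Applying $\iota$ to the equations $\xi b=0$ and $b\xi=0$ gives

$$
\psi(\xi a)=\xi(z),\qquad \psi(a\xi)=(-1)^{d-1}\xi(z).
$$

Definition 2.1.2 now yields $\xi(z)=(-1)^{d-1}\xi(\eta z)$ for all $\xi\in V^*$. $\square$

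## 3. An upper bound

We first bound the number of components of the group of diagonal automorphisms. We then use twists to remove the continuous part of $\eta$.

### 3.1. Diagonal automorphisms

Fix a basis of $V$, and let $D\subseteq G$ be the subgroup of diagonal automorphisms. Take the reduced row echelon basis of $R$ with respect to some ordering of the words of length two. A diagonal map preserves $R$ if and only if each of these basis vectors is an eigenvector for it.

**3.1.1 Notation.** Let $\Lambda\subseteq\mathbb Z^n$ be generated by the differences of contents of words that occur in the same echelon basis vector. Put $\Gamma=\mathbb Z^n/\Lambda$, so that $D=\operatorname{Hom}(\Gamma,\Bbbk^\times)$. Let $T$ be the torsion subgroup of $\Gamma$.

We call a vector of the form $e_i+e_j-e_k-e_l$ *short*; the indices need not be distinct. Thus $\Lambda$ is generated by short vectors.

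**3.1.2 Lemma.** *Let $\rho$ be the rank of $\Lambda$.*

*(a) Every $\rho\times\rho$ minor of a family of $\rho$ short vectors has absolute value at most $2^\rho$. If one of the vectors has the form $e_i-e_j$, the bound is $2^{\rho-1}$.*

*(b) We have $|T|\le 2^\rho=2^{\,n-\dim D}$. If $\Lambda$ contains some $e_i-e_j\ne0$, then $|T|\le2^{\rho-1}$.*

*Proof.* A short vector is a sum of two vectors of the form $e_i-e_k$. Expanding by multilinearity expresses the minor as a sum of $2^\rho$ (respectively $2^{\rho-1}$) minors of incidence matrices of directed graphs. Each of these is $0$ or $\pm1$, which proves (a).

By the Smith normal form, $|T|$ divides every $\rho\times\rho$ minor of any $\rho$ vectors in $\Lambda$. For (b), apply (a) to $\rho$ independent short vectors in $\Lambda$, chosen in the second case to include $e_i-e_j$. $\square$

### 3.2. Twisting by a torus

Let $S$ be a maximal torus of $G$ and put $r=\dim S$. Since $S$ contains the scalars, $r\ge1$. By Lemma 2.2.1 we may choose the basis so that both $S$ and $\eta_s$ are diagonal. Then $S$ is the identity component of $D$.

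All words of $\omega$ have the same class $w\in\Gamma$, namely the character $\operatorname{hdet}|_D$. Let $g$ be the largest integer dividing the image of $w$ in the free abelian group $\Gamma/T$. The total degree $\Gamma/T\to\mathbb Z$ sends $w$ to $d$, so $g$ divides $d$.

**3.2.1 Proposition.** *With this notation:*

*(a) For some $\sigma\in G$ we have $\eta(A^\sigma)=\eta_s$.*

*(b) For some $\sigma\in G$, the order of $\eta(A^\sigma)$ divides $g\exp(T)$.*

*(c) If $\eta(A^\sigma)$ has finite order $L$, then for some $\sigma'\in G$ the order of $\eta(A^{\sigma'})$ is the largest divisor of $L$ whose prime factors all divide $d$.*

*Proof.* The unipotent element $u=\exp(-\frac1d\log\eta_u)$ lies in the center of $G$ and has homological determinant $1$. Put $K=D\cap\ker(\operatorname{hdet})$, and note that $\eta_s\in K$. By (2.2.2),

$$\eta(A^{ut})=t^d\eta_s\qquad(t\in K).$$

Taking $t=1$ gives (a).

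The group $K=\operatorname{Hom}(\Gamma/\mathbb Zw,\Bbbk^\times)$ is the product of a torus and a finite group $F$ dual to the torsion subgroup of $\Gamma/\mathbb Zw$. A torus is divisible, so we can choose $t$ with $t^d\eta_s\in F$. If $\gamma\in\Gamma$ is torsion modulo $w$, then its image in $\Gamma/T$ is an integer multiple of $w/g$. Hence $g\gamma\in\mathbb Zw+T$. So $g\exp(T)$ annihilates $F$, which proves (b).

For (c), put $\eta'=\eta(A^\sigma)$. By (2.2.2), it lies in $G$, commutes with $\sigma$, and has homological determinant $1$. Twisting $A$ by $\sigma(\eta')^k$ therefore gives the Nakayama automorphism $(\eta')^{1+dk}$. Choose $k$ so that $1+dk$ is divisible by the part of $L$ prime to $d$. $\square$

We can now prove our first main result.

**3.2.2 Theorem.** *Let $A$ be a regular algebra of dimension $d$ with $n$ generators. Then every prime factor of $o(A)$ divides $d$, and*

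$$o(A)\le d\,2^{\,n-r}\le d\,2^{\,d-1}.$$

*Proof.* The first assertion follows from Proposition 3.2.1(c). The inequalities follow from Proposition 3.2.1(b), Lemma 3.1.2(b) and Lemma 2.1.4. $\square$

## 4. Extensions of graded Clifford algebras

Here we construct regular domains with prescribed minimal order $N$. In Section 4.1 we encode $N$ in a system of about $\log_2N$ quadrics. In Section 4.2 we adjoin one generator to the associated Clifford algebra and compute the Nakayama automorphisms of all twists.

We use the following theorem [AL85, LeB95]; see also [CV10]. If $k$ quadratic forms in $k$ variables have no common nonzero zero, then the quadratic dual of the complete intersection that they define is a noetherian regular domain of dimension $k$. It is called a *graded Clifford algebra*. We also use the standard fact that an Ore extension of a noetherian regular domain by a graded automorphism is a noetherian regular domain, of dimension one greater.

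### 4.1. A system of quadrics

Fix $N\ge2$, and define $m$ by $2^{m-2}<N\le2^{m-1}$. Put

$$c_0=0,\qquad c_i=\lceil N/2^{m-i}\rceil\quad(1\le i\le m).$$

Then $c_1=1$, $c_2=2$ and $c_m=N$, and the sequence is strictly increasing. For $1\le i<m$, the number $\epsilon_i=2c_i-c_{i+1}$ is $0$ or $1$. Consequently

$$
2c_i=c_{i+1}+c_{\epsilon_i}. \tag{4.1.1}
$$

Let $j\in\{1,\dots,m\}$ be the least index such that $\epsilon_i=0$ whenever $j\le i<m$. In commuting variables $\xi_0,\dots,\xi_{m-1}$, with the convention $\xi_m=\xi_0$, define

$$
Q_0=\xi_0\xi_j,\qquad Q_i=\xi_i^2+\xi_{i+1}\xi_{\epsilon_i}\quad(1\le i<m).
$$

**4.1.2 Lemma.**

*(a) The forms $Q_0,\dots,Q_{m-1}$ have no common nonzero zero.*

*(b) A diagonal map $\xi_i\mapsto\tau_i\xi_i$ preserves their span if and only if $\tau_i=\tau_0\,\kappa^{c_i}$ for all $i$, where $\kappa^N=1$.*

*Proof.* Consider a common zero. If $\xi_0\ne0$, then $Q_0$ gives $\xi_j=0$. The forms $Q_j,\dots,Q_{m-1}$ then successively force $\xi_{j+1}=\dots=\xi_m=0$, which is absurd since $\xi_m=\xi_0$. So $\xi_m=\xi_0=0$. Now $Q_{m-1},\dots,Q_1$ successively force the other coordinates to vanish. This proves (a).

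No monomial occurs in two different forms $Q_i$. For $i\ge1$ this is clear. The monomial $Q_0$ does not occur elsewhere because $\epsilon_{j-1}=1$ when $j>1$, and all $\epsilon_i$ vanish when $j=1$.

Hence a diagonal map preserves the span if and only if $\tau_i^2=\tau_{i+1}\tau_{\epsilon_i}$ for $1\le i<m$, where $\tau_m=\tau_0$. Put $\kappa=\tau_1/\tau_0$. By (4.1.1) and induction, these equations say that $\tau_i=\tau_0\kappa^{c_i}$ for $0\le i\le m$. The case $i=m$ reads $\kappa^N=1$. $\square$

### 4.2. The algebra and its twists

Suppose that $N\le2^{d-2}$, so that $l=d-1-m\ge0$. Define

$$
E'=\Bbbk[\xi_0,\dots,\xi_{m-1},\chi_1,\dots,\chi_l]\big/(Q_0,\dots,Q_{m-1},\chi_1^2,\dots,\chi_l^2).
$$

By Lemma 4.1.2(a), its quadratic dual $C$ is a graded Clifford algebra of dimension $d-1$.

Fix a primitive $N$th root of unity $\zeta$ and scalars $\lambda,t_1,\dots,t_l\in\Bbbk^\times$. By Lemma 4.1.2(b), there is an automorphism $\varphi$ of $E'$ with

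$$\varphi(\xi_i)=\lambda\zeta^{c_i}\xi_i,\qquad\varphi(\chi_i)=t_i\chi_i.$$

It acts on the top degree of $E'$ by a scalar $h=\lambda^m\zeta^kt_1\cdots t_l$, where the integer $k$ does not depend on $\lambda$ or the $t_i$.

Let $A$ be the Ore extension $C[z;-\varphi^{\mathrm{tr}}]$. It is a noetherian regular domain of dimension $d$ with $d$ generators. Its quadratic dual is

$$E=E'\oplus E'\theta,\qquad\theta^2=0,\qquad a\theta=\theta\varphi(a)\quad(a\in E').$$

**4.2.1 Lemma.** *In the basis dual to the $\xi_i$, the $\chi_i$ and $\theta$, we have*

$$\eta(A)=\operatorname{diag}\big(\lambda\zeta^{c_0},\dots,\lambda\zeta^{c_{m-1}},\,t_1,\dots,t_l,\,h^{-1}\big).$$

*Proof.* The space $E_{d-1}$ is the sum of $E'_{d-1}$ and $E'_{d-2}\theta$. An element $\xi\in E'_1$ annihilates the first summand on both sides. On the second it satisfies $\xi\cdot b\theta=b\theta\cdot\varphi(\xi)$, because $E'$ is commutative. Likewise $\theta$ annihilates the second summand on both sides, and $\theta a=h^{-1}a\theta$ for $a\in E'_{d-1}$. Now apply Definition 2.1.2. $\square$

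This brings us to our second main result.

**4.2.2 Theorem.** *Let $N\le2^{d-2}$ be a positive integer whose prime factors all divide $d$. Then there is a noetherian regular domain $A$ of dimension $d$, with $d$ generators, such that $o(A)=N$.*

*Proof.* For $N=1$, take any graded Clifford algebra of dimension $d$. Its dual is commutative, so $\eta=1$.

For $N\ge2$, take the algebra $A$ above. The numbers $c_0,\dots,c_{m-1}$ are distinct modulo $N$. We may therefore choose $\lambda$ and the $t_i$ so that $\eta$ has distinct eigenvalues. Every $\tau\in G$ commutes with $\eta$, and so is diagonal.

By Lemma 4.1.2(b), $\tau_1/\tau_0=\zeta^a$ for some integer $a$. By (2.2.2), the ratio of the corresponding two eigenvalues of $\eta(A^\tau)$ is $\zeta^{1+ad}$. Our hypothesis makes $1+ad$ prime to $N$. Hence the order of $\eta(A^\tau)$ is either infinite or a multiple of $N$.

Conversely, choose $d$th roots $\lambda'$ and $t_i'$ of $\lambda^{-1}$ and $t_i^{-1}$, and put

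$$\tau=\operatorname{diag}\big(\lambda',\dots,\lambda',\,t_1',\dots,t_l',\,(\lambda'^m t'_1\cdots t'_l)^{-1}\big).$$

This is an automorphism of $A$ with homological determinant $1$. Then

$$\eta(A^\tau)=\operatorname{diag}(\zeta^{c_0},\dots,\zeta^{c_{m-1}},1,\dots,1,\zeta^{-k}),$$

which has order $N$. $\square$

**4.2.3 Corollary.** *If $p$ is the least prime factor of $d$, then $2^{d-2}/p<M(d)\le d\,2^{d-1}$. If $d$ is even, then $M(d)\ge2^{d-2}$. In particular, $M(d)=2^{d+O(\log d)}$.*

*Proof.* The upper bound is Theorem 3.2.2. For the lower bounds, apply Theorem 4.2.2 to the largest power of $p$ not exceeding $2^{d-2}$. $\square$

**4.2.4 Example.** For $d=N=4$ the construction gives generators $y_0,y_1,y_2,z$ with relations

$$
y_1^2=y_0y_2+y_2y_0,\qquad y_2^2=y_0^2,\qquad y_1y_2+y_2y_1=0,\qquad zy_c=-\lambda\zeta^{c}\,y_cz .
$$

For general $\lambda$ this algebra has minimal order $4$. $\Diamond$

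## 5. Dimension four

Throughout this section $A$ is a regular domain of dimension four with four generators, so $\dim R=6$. **We assume that $o(A)>8$ and derive a contradiction.**

In Section 5.1 we show that $A$ has few automorphisms. Section 5.2 reduces the problem to two possible projective orders for $\eta_s$, and Sections 5.3–5.5 exclude them.

### 5.1. Tori of automorphisms

We keep the notation of Section 3.2.

**5.1.1 Proposition.** *The maximal torus $S$ consists of the scalars, and $|T|$ is $4$ or $8$.*

*Proof.* By Proposition 3.2.1, $16$ divides $g\exp(T)$. Since $g$ divides $4$, it follows that $4$ divides $\exp(T)$. By Lemma 3.1.2, either the conclusion holds, or $r=2$, $T\cong\mathbb Z/4$ and $g=4$. Suppose the latter.

Choose independent short vectors $\theta_1,\theta_2\in\Lambda$. Their $2\times2$ minors are divisible by $4$ and bounded by $4$, so they form a basis of $\Lambda$. Call a vector *even* if it lies in $2\mathbb Z^4$. Since $T\cong\mathbb Z/4$, the $\theta_i$ are not both even. Moreover,

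$$a\theta_1+b\theta_2\in4\mathbb Z^4$$

for some integers $a,b$ that are not both even.

If neither $\theta_i$ is even, then $\theta_1\equiv\pm\theta_2\pmod 4$. A short vector that is not even has coordinate sum zero and at most one entry $\pm2$, so it is determined by its class modulo $4$. This contradicts independence.

We may therefore assume that $\theta_1=2(e_i-e_j)$. Then $a$ is odd and $b\equiv2\pmod4$, so $\theta_2\equiv e_i+e_j\pmod2$. By independence, $\theta_2=\pm(2e_k-e_i-e_j)$ for a third index $k$.

It follows that $\Gamma/T\cong\mathbb Z^2$, where one coordinate counts the letters $x_i,x_j,x_k$ and the other counts the remaining letter. Every letter occurs in $\omega$, so both coordinates of $w$ are positive. Their sum is $4$, so $g\le2$, a contradiction. $\square$

**5.1.2 Corollary.** *A semisimple element of $G$ has projective order at most $8$. If its projective order is $8$, then its eigenvalues are distinct.*

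*Proof.* Apply Notation 3.1.1 to a basis of eigenvectors of the given element. By Proposition 5.1.1, the resulting lattice $\Lambda'$ has rank $3$. Its torsion group $T'$ is therefore the quotient by $\Lambda'$ of the lattice of vectors with coordinate sum zero.

The projective order of the element is the order of the character that it induces on $T'$, and $|T'|\le8$. If this order is $8$, then $|T'|=8$ and the character is faithful. A repeated eigenvalue would then put some $e_i-e_j\neq0$ in $\Lambda'$, contrary to Lemma 3.1.2(b). $\square$

### 5.2. Basic setup

The group $K$ from the proof of Proposition 3.2.1 is now a finite $2$-group. So $\eta_s$ has $2$-power order, and its projective order $m$ divides $8$. By Proposition 3.2.1(a), $\eta_s^8\ne1$. The scalar $\eta_s^m$ has homological determinant $1$, so it is a fourth root of unity. Hence $m=4$ or $m=8$.

Choose a primitive $m$th root of unity $\mu$, and write the eigenvalues of $\eta_s$ as $\eta_c=\zeta\mu^c$ with $c\in\mathbb Z/m$. We call $c$ the *weight* of the corresponding eigenvectors. Changing $\zeta$ and $\mu$ translates the weights or multiplies them by a unit.

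Weights grade the relations, $R=\bigoplus_bR_b$. The tensor $\omega$ is homogeneous of the weight $s$ determined by $\zeta^4\mu^s=1$. Since $\eta_s^8=\zeta^8=\mu^{-2s}$, we have

$$
s\text{ is odd if }m=4,\qquad s\not\equiv0\pmod 4\text{ if }m=8. \tag{5.2.1}
$$

We collect the facts that the case analysis will use.

**5.2.2 Lemma.**

*(a) The tensor $\omega$ is a sum of nondegenerate tensors $\omega_b\in R_b\otimes R_{s-b}$. In particular $\dim R_b=\dim R_{s-b}$. If $s$ is odd, then the relations of odd weight span a space of dimension $3$.*

*(b) The space $R$ contains no tensor of rank one. If $X\subseteq V$ has dimension $2$, then $\dim\big(R\cap(X\otimes X)\big)\le1$.*

*(c) If $x\neq y$ are basis vectors, then the projection of $R$ onto the span of the words in $x$ and $y$ is not contained in $\Bbbk\,x\otimes x$.*

*(d) No nonzero element of $V$ is normal in $A$.*

*Proof.* Part (a) restates the perfectness of the pairing on $E_2=R^*$. Part (b) holds because $A$ is a domain, and every two-dimensional space of $2\times2$ matrices contains a matrix of rank one. If (c) failed, then $A$ would map onto $\Bbbk\langle x,y\rangle/(x^2)$, which has exponential growth.

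For (d), suppose that $z$ is normal, with $\sigma$ as in Lemma 2.3.1. Then $\sigma_s$ fixes $z$, so it has order at most $8$ by Corollary 5.1.2. By Lemma 2.3.1, $\eta_s$ has the eigenvalue $-\operatorname{hdet}(\sigma_s)^{-1}$. The order of this eigenvalue is a power of $2$ less than $16$, so it divides $8$. Since $\eta_s^8$ is scalar, we obtain $\eta_s^8=1$, a contradiction. $\square$

### 5.3. Projective order eight

**5.3.1 Proposition.** *The case $m=8$ does not occur.*

*Proof.* By Corollary 5.1.2 the four weights are distinct, so $\eta=\eta_s$. We label the generators by their weights. Both parities occur, because $m=8$.

Suppose first that two weights are even and two are odd. After translation there are three possibilities, with $c$ odd. In each we assign integer degrees to the generators as follows.

- For the weights $0,4,c,c+4$, take the degrees $0,0,1,1$.
- For the weights $0,4,c,c+2$, take the degrees $0,0,1,-1$.
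- For the weights $0,2,c,c+2$, multiply by $5$ if necessary so that $c=\pm1$. The weights are then four consecutive integers, which we take as the degrees.

In each case, words of length two with equal weight have equal degree. So the degrees define a non-scalar one-parameter subgroup of $G$, contradicting Proposition 5.1.1.

Hence three weights have the same parity, and we translate them to $0,2,4$. Using the maps $c\mapsto5c$ and $c\mapsto4-c$, we may take the fourth weight to be $1$. The words of length two are as follows.

| weight | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| words | 00, 44 | 01, 10 | 11, 02, 20 | 12, 21 | 22, 04, 40 | 14, 41 | 24, 42 | none |

Since $\Lambda$ has rank $3$, we must have $R_0\ne0$, the word $11$ must occur in $R_2$, and the word $22$ must occur in $R_4$. For $b=0,1,3,5,6$, Lemma 5.2.2(b) shows that $\dim R_b\le1$, and that a nonzero relation of weight $b$ involves both words.

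If $s$ is odd, then $R_1$, $R_3$ and $R_5$ are all nonzero. Then $x_1$ is normal, contrary to Lemma 5.2.2(d). By (5.2.1), this leaves $s=2$ and $s=6$.

Let $s=2$. Then $\dim R_2=\dim R_0=1$, so $\omega$ contains $1100$ and $1144$. By rotation it contains $0110$ and $4114$, so $R_1$ and $R_5$ are nonzero. Each of these lines is paired with itself, so $\omega$ contains $0101$ and $4141$. Applying (2.1.3) twice to these words gives $\eta_0\eta_1=1=\eta_4\eta_1$. This is impossible, since $\eta_4=-\eta_0$.

Let $s=6$. The weights $0,2,1$ are paired with $6,4,5$ respectively. So $\dim R_3$ is even, and hence zero. By rotation, $\omega$ does not contain $1122$. Since $11$ occurs in $R_2$, the tensor $\omega$ must therefore contain $1104$ or $1140$. Rotating this word shows that $R_1$ and $R_5$ are nonzero.

Now $R_0,R_6,R_1,R_5$ account for four dimensions, so $\dim R_2=\dim R_4=1$. But then $\omega_2$ contains $1122$, a contradiction. $\square$

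### 5.4. Projective order four: repeated eigenvalues

From now on $m=4$ and $s$ is odd.

**5.4.1 Proposition.** *The four weights are distinct.*

*Proof.* Both parities occur. Suppose that a generator $z$ is alone in its parity class, and let $V'$ be the span of the others. The odd relations form a three-dimensional subspace of $(z\otimes V')\oplus(V'\otimes z)$. By Lemma 5.2.2(b), this subspace meets both summands trivially. Hence $z$ is normal, contrary to Lemma 5.2.2(d).

So each parity occurs twice. If both weights are repeated, we may take them to be $0,0,1,1$. These integers then grade $R$, contradicting Proposition 5.1.1.

It remains to exclude the weights $0,0,1,3$. After negating the weights if necessary, we have $s=3$. Let $X$ be the space of generators of weight $0$, and let $z$ and $u$ be the generators of weights $1$ and $3$.

By Lemma 5.2.2(a) and (b),

$$\dim R_1=\dim R_2\le1,\qquad \dim R_0=\dim R_3\le2,$$

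and equality must hold since $\dim R=6$. After rescaling $u$, the relations of weights $2$ and $3$ are

$$z^2=u^2,\qquad ux=\varphi(x)u\quad(x\in X)$$

for some $\varphi\in GL(X)$. Thus $u^2$ is normal. The associated automorphism $\tau\in G$ acts as $\varphi^2$ on $X$ and fixes $z$ and $u$.

We now find an eigenvalue of $\varphi^2$. We use a dot for a tensor factor in $X$ that is left uncontracted, so that, for example, $\omega[\,\cdot\,zzz]\in X$. The rotation rule applies to the letters $z$ and $u$, because their eigenvalues are simple. Write

$$\omega_1=(x\otimes z+z\otimes x')\otimes(z\otimes z-u\otimes u),$$

where $x,x'\in X$ are nonzero. Rotation gives $x'=\omega[z\cdot zz]=\eta_1x$. Putting $y=\omega[\,\cdot\,uzu]$, further rotations give

$$
\omega[u\cdot zu]=-\eta_3x,\qquad\omega[\,\cdot\,uuz]=-x,\qquad\omega[u\cdot uz]=\eta_3y .
$$

Contracting the last two factors of $\omega$ against $zu$ and against $uz$ produces the relations

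$$yu=\eta_3\,ux,\qquad xu=\eta_3\,uy.$$

Therefore $\varphi^2(x)=\eta_3^{-2}x$.

Since $s$ is odd, $\eta_3^{-2}$ is a primitive eighth root of unity. So $\tau_s$ has the repeated eigenvalue $1$, and its projective order is divisible by $8$. This contradicts Corollary 5.1.2. $\square$

### 5.5. Projective order four: distinct eigenvalues

We now have $\eta=\eta_s$, and generators $x_0,x_1,x_2,x_3$ labelled by their weights. As before we may assume that $s=3$, so that $\zeta^4=\mu$ and $\zeta^8=-1$. Put $\Delta=\eta_0\eta_1\eta_2\eta_3$. Then

$$
\Delta=-\mu,\qquad\Delta^2=-1,\qquad(\eta_c\eta_{c+1})^2=\Delta\quad(c\in\mathbb Z/4).
$$

Translating the weights preserves all of these normalizations.

**5.5.1 Proposition.** *This case does not occur.*

*Proof.* We have $\dim R_0+\dim R_2=3$, and translation by $1$ exchanges $R_0$ and $R_2$. So we may assume that $\dim R_0\le1$. If $R_0=0$, then $R_3=0$, and Lemma 5.2.2(c) fails for $x_3$ and $x_0$. Hence $\dim R_0=\dim R_3=1$ and $\dim R_1=\dim R_2=2$.

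Write $\omega_0=\rho\otimes\rho'$, where

$$
\rho=\alpha_0\,x_0^2+\alpha_2\,x_2^2+\beta_1\,x_1x_3+\beta_3\,x_3x_1,\qquad
\rho'=p\,x_0x_3+p'\,x_3x_0+q\,x_2x_1+q'\,x_1x_2 .
$$

The rotation rule for the words $0003$, $2221$, $3130$ and $1312$ gives

$$
\alpha_0(p-\eta_0p')=0,\qquad\alpha_2(q-\eta_2q')=0,\qquad
\beta_3p'=\eta_3\beta_1p,\qquad\beta_1q'=\eta_1\beta_3q. \tag{$*$}
$$

Put $a_1=\omega[1101]$, $a_3=\omega[3323]$, $b_0=\omega[2010]$ and $b_2=\omega[0232]$. Rotation then determines the matrix of $\omega_2$. With rows indexed by $11,33,02,20$ and columns by $10,01,32,23$, it is

$$
P=\begin{pmatrix}
\eta_1a_1 & a_1 & \eta_1\beta_1q & \beta_3q'/\eta_3\\
\eta_3\beta_3p & \beta_1p'/\eta_1 & \eta_3a_3 & a_3\\
\alpha_0q/\eta_0 & \eta_0b_0 & b_2 & \eta_0\alpha_2p'\\
b_0 & \eta_2\alpha_0q' & \alpha_2p/\eta_2 & \eta_2b_2
\end{pmatrix}.
$$

This matrix has rank $2$. Its rows span $R_1$ and its columns span $R_2$. Translation of the weights by $2$ is a symmetry of this setup, and it exchanges $(p,p')$ with $(q,q')$. We distinguish three cases.

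**Case 1: $\beta_1=\beta_3=0$.** Then $\alpha_0\alpha_2\ne0$, so $q=\eta_2q'$ by $(*)$. By Lemma 5.2.2(b), $\rho$ spans the relations that involve only $x_0$ and $x_2$. So no nonzero element of $R_2$ is supported on $02$ and $20$, and the first two rows of $P$ span its row space.

Every row $v$ therefore satisfies $v_1=\eta_1v_2$. Applied to the last two rows, this gives

$$q=(\eta_0\eta_1)^2\eta_2q'=\Delta q.$$

Hence $q=q'=0$. By symmetry $p=p'=0$, so $\rho'=0$, a contradiction.

**Case 2: $(\beta_1,\beta_3)\neq(0,0)$, and one of the pairs $(p,p')$, $(q,q')$ vanishes.** By symmetry we may assume that $q=q'=0$. Then $pp'\ne0$ by Lemma 5.2.2(b), and $\beta_1\beta_3\ne0$ by $(*)$. Lemma 5.2.2(c), applied to $x_1$ and $x_2$, gives $\alpha_2\ne0$ and $a_1\ne0$.

Put $\kappa=p/p'$. The first row of $P$ spans the kernel of the map $v\mapsto(v_1-\eta_1v_2,v_3,v_4)$. The images of the other three rows are therefore proportional. They are

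$$
\big(\beta_1p'(\eta_3^2\kappa^2-1),\ \eta_3a_3,\ a_3\big),\qquad
\big(-\eta_0\eta_1b_0,\ b_2,\ \eta_0\alpha_2p'\big),\qquad
\big(b_0,\ \alpha_2p/\eta_2,\ \eta_2b_2\big).
$$

The second vector is nonzero, so the third is $\lambda$ times the second for some $\lambda$. Comparing the last two coordinates gives $b_2=\lambda\eta_0\alpha_2p'/\eta_2$ and $\kappa=\eta_0\lambda^2$. We obtain three implications.

- If $b_0\ne0$, then $\lambda=-(\eta_0\eta_1)^{-1}$, so $\kappa=\eta_0\Delta^{-1}$.
- If $a_3\ne0$, then $b_2=\eta_3\eta_0\alpha_2p'$. So $\lambda=\eta_2\eta_3$ and $\kappa=\eta_0\Delta$.
- If $\alpha_0\ne0$, then $\kappa=\eta_0$ by $(*)$.

The first two conclusions are incompatible, so $a_3b_0=0$. By proportionality, the first coordinate of the first vector vanishes. That is, $\eta_3^2\kappa^2=1$. Each of the three conclusions above would instead give $\eta_3^2\kappa^2=\pm\Delta$. Hence $b_0=a_3=\alpha_0=0$.

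Now every word of $\omega_0$ and $\omega_2$ contains $x_0$ exactly once. By rotation, the same holds for all of $\omega$. Rescaling $x_0$ alone is therefore an automorphism of $A$, contradicting Proposition 5.1.1.

**Case 3: none of the pairs $(\beta_1,\beta_3)$, $(p,p')$, $(q,q')$ vanishes.** If $\beta_1=0$, then $(*)$ gives $p'=q=0$, and then $\alpha_0=\alpha_2=0$. This makes $\rho$ a monomial, which is impossible. So $\beta_1\neq0$, and by symmetry $\beta_3\ne0$.

Put $\gamma=\beta_3/\beta_1$. By $(*)$ we have $p'=\eta_3p/\gamma$ and $q'=\eta_1\gamma q$, so $pq\ne0$. Moreover,

$$
\alpha_0\ne0\ \Rightarrow\ \gamma=\eta_0\eta_3,\qquad
\alpha_2\ne0\ \Rightarrow\ \gamma=(\eta_1\eta_2)^{-1}.
$$

Since $\Delta\ne1$, one of $\alpha_0,\alpha_2$ vanishes. By symmetry we may assume that $\alpha_2=0$. Rescaling $\rho$ and $\rho'$, we take $\beta_1=1$. Then

$$
P=\begin{pmatrix}
\eta_1a_1 & a_1 & \eta_1q & \eta_1\gamma^2q/\eta_3\\
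\eta_3\gamma p & \eta_3p/(\eta_1\gamma) & \eta_3a_3 & a_3\\
\alpha_0q/\eta_0 & \eta_0b_0 & b_2 & 0\\
b_0 & \eta_1\eta_2\gamma\alpha_0q & 0 & \eta_2b_2
\end{pmatrix}.
$$

Suppose that $b_2=0$. The third column minus $\eta_3$ times the fourth is the relation $\eta_1q(1-\gamma^2)x_1^2$. So $\gamma^2=1$, which forces $\alpha_0=0$. Then $\rho$ and the third column are independent relations involving only $x_1$ and $x_3$, contrary to Lemma 5.2.2(b).

Hence $b_2\ne0$, and the last two rows of $P$ span its row space. The first row is a nonzero multiple of

$$(\text{row }3)+\gamma^2(\eta_2\eta_3)^{-1}(\text{row }4),$$

and it satisfies $v_1=\eta_1v_2$. This says that

$$
\frac{\gamma^2-\Delta}{\eta_2\eta_3}\,b_0+\frac{\alpha_0q}{\eta_0}\Big(1-\frac{\gamma^3\eta_0\eta_1^2}{\eta_3}\Big)=0 .
$$

If $\alpha_0\ne0$, then $\gamma=\eta_0\eta_3$ and the first term vanishes. The expression in parentheses equals $1-\eta_0^4\eta_1^2\eta_3^2=1-\zeta^8=2$, a contradiction.

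So $\alpha_0=0$. The third row is not a monomial, so $b_0\ne0$, and the displayed equation gives $\gamma^2=\Delta$. Finally, the first two entries of the second row show that it equals

$$\frac{\eta_3p}{b_0}\Big(\frac{1}{\eta_0\eta_1\gamma}(\text{row }3)+\gamma\,(\text{row }4)\Big).$$

Its third entry is $\eta_3$ times its fourth, which gives $\gamma^2\Delta=1$. Thus $\Delta^2=1$, contradicting $\Delta^2=-1$. $\square$

We have now excluded every case, and obtain our last main result.

**5.5.2 Theorem.** *Let $A$ be a Koszul Artin–Schelter regular domain of global dimension four with four generators. Then some Zhang twist of $A$ has Nakayama automorphism of order $1$, $2$, $4$ or $8$.*

*Proof.* By Theorem 3.2.2, $o(A)$ is a power of $2$. If $o(A)>8$, then by Section 5.2 the projective order of $\eta_s$ is $8$ or $4$. The first possibility is excluded by Proposition 5.3.1, and the second by Propositions 5.4.1 and 5.5.1. $\square$

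**5.5.3 Remark.** Together with the algebras of minimal order $8$ in [Ing26, Theorem G(c)], this shows that $8$ is the largest minimal order in dimension four. Only the existence of those examples depends on the computations in [Ing26]. $\Diamond$
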